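\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle #1|}}

\begin{document}

\title{A commutator in the matrix Ansatz and permutation enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ and $E$ be the operators of the matrix Ansatz, with $DE-qED=D+E$. A formula conjectured
by Corteel and Rubey, and proved by Josuat-Verg\`es, evaluates $\bra{W}(yD+E)^n\ket{V}$, and thereby
counts permutations by ascents and occurrences of the pattern 13-2. We give a short proof of it.
Moving the commutator of $D$ and $E$ from one boundary vector to the other replaces $y$ with $y/q^2$.
This gives a first-order functional equation, which is solved on Chebyshev polynomials by comparing
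coefficients. The proof involves no lattice path, $q$-binomial coefficient or infinite series.
The same equation also gives Williams's formula for the $q$-Eulerian numbers.
\end{abstract}

\maketitle

\section{Introduction}

The matrix Ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP} describes the stationary state of the
partially asymmetric exclusion process (PASEP). In the case that concerns us, its data are two operators
$D$ and $E$, a row vector $\bra{W}$ and a column vector $\ket{V}$, subject to
\begin{equation}\label{ansatz}
DE-qED=D+E,\qquad \bra{W}E=\bra{W},\qquad D\ket{V}=\ket{V},\qquad \langle W|V\rangle=1.
\end{equation}
The partition function on $n$ sites is $\bra{W}(yD+E)^n\ket{V}$, where $y$ marks the particles. Through the
work of Corteel and Williams \cite{CW}, this polynomial is also a generating function for permutations
of size $n+1$ (see Section~\ref{sec4}).

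\medskip

Our purpose is to give a short proof of the following result. It was conjectured by Corteel and Rubey,
and it is the main theorem of Josuat-Verg\`es's article \cite{JV}.

\begin{theorem}\label{main}
For every $n\geq1$,
\[
\bra{W}(yD+E)^{n-1}\ket{V}=\tfrac1{y(1-q)^n}\sum_{k=0}^n(-1)^k
\left(\sum_{j=0}^{n-k}y^j\Big(\tbinom nj\tbinom n{j+k}-\tbinom n{j-1}\tbinom n{j+k+1}\Big)\right)
\left(\sum_{i=0}^k y^iq^{i(k+1-i)}\right).
\]
\end{theorem}

The idea is as follows. We write the left-hand side as a moment of a linear form $L_y$ on polynomials in $x$.
The commutator of $D$ and $E$ shows that
\[
L_y\big(f(x)\big)=(1-y)f(1+y)+y\,L_{y/q^2}\big(f(qx)\big).
\]
When $f$ is the $k$th Chebyshev polynomial, this becomes $P(y)=1-y^{k+1}+q^kyP(y/q^2)$, whose solution is
the sum over $i$ in Theorem~\ref{main}. The sum over $j$ is a coefficient in the Chebyshev expansion of
$(1+y-x)^n$.

\medskip

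Several proofs are already known. The one in \cite{JV} goes through rook placements, a bijection with
involutions, and some $q$-binomial summations. Corteel, Josuat-Verg\`es, Prellberg and Rubey \cite{CJPR}
decompose weighted Motzkin paths in the manner of Penaud \cite{Pe}; see also \cite{JR}. They reach the sum over
$i$ by linearizing a nonlinear functional equation, solving it with a ${}_2\phi_1$ series, and taking a limit by
means of Heine's transformation. Kim and Stanton \cite{KS} obtain this sum in two other ways: from the
moments of the Askey-Wilson polynomials, and by sign-reversing involutions on doubly striped skew shapes. They also show
that Theorem~\ref{main} is equivalent to an earlier formula of Williams \cite{LW}, which came from an
enumeration of totally positive Grassmann cells and was derived again from Al-Salam-Chihara polynomials
in \cite{KSZ}. Here all of this is replaced with Proposition~\ref{shift} below, an identity
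between operators that follows from \eqref{ansatz} in a few lines. Apart from it, we need only Euclidean
division and the ordinary binomial theorem.

\medskip

Some ingredients are not new. The operators $A$ and $B$ of Section~\ref{sec2} are, up to scalars, those of
\cite{BECE,USW,JV}. Their commutator is a standard element of the $q$-oscillator algebra, and appears in work on
the exclusion process such as \cite{LP}. The Chebyshev expansion is the algebraic counterpart of Penaud's
decomposition. Expansions and inverse relations of this kind are applied to formulas of Touchard-Riordan type in
\cite{CZ,JR}, and the corresponding change of variable in \cite{Pr}. A functional equation for a related
continued fraction is used in \cite{JK}. The step that we have not found in the literature is the direct
passage from \eqref{ansatz} to the equation for $L_y$.

\medskip

The plan is the following. Section~\ref{sec2} establishes the functional equation, and Section~\ref{sec3}
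solves it and proves Theorem~\ref{main}. Section~\ref{sec4}, which is not needed for the proof, gives some
consequences for permutations.

\section*{Notations and conventions}

We write $\langle M\rangle$ for $\bra{W}M\ket{V}$, and $[z^m]F$ for the coefficient of $z^m$ in $F$.
We set $[j]_q=1+q+\dots+q^{j-1}$, and $\binom nj=0$ unless $0\leq j\leq n$.

\smallskip

The letters $q$ and $y$ are indeterminates, and the scalars form the ring $R=\mathbb{Q}(q)[y]$. Numerical values
are covered by specialization. Indeed, replacing $DE$ with $qED+D+E$ until every word has the form $E^iD^j$
expresses $\langle(yD+E)^n\rangle$ as an element of $\mathbb{Z}[q,y]$ that is the same for all solutions of
\eqref{ansatz}. Moreover a solution over $\mathbb{Z}[q]$ exists \cite{CJPR}: take for $\bra{W}$ and
$\ket{V}$ the first coordinate vectors, and for $D$ and $E$ the matrices indexed by the non-negative integers whose only
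non-zero entries are $D_{i,i}=D_{i,i+1}=E_{i,i}=E_{i,i-1}=[i+1]_q$. These matrices play no further role.

\section{From operator relations to a functional equation}\label{sec2}

Let $A=1-(1-q)D$ and $B=1-(1-q)E$. The relations \eqref{ansatz} become
\begin{equation}\label{AB}
1-AB=q(1-BA),\qquad \bra{W}B=q\bra{W},\qquad A\ket{V}=q\ket{V}.
\end{equation}
We put $X_y=yA+B$, so that $(1-q)(yD+E)=1+y-X_y$.

\begin{prop}\label{shift}
For every $g\in R[x]$,
\begin{equation}\label{key}
\big\langle (y+q^2-qX_y)\,g(X_y)\big\rangle
=y\,\big\langle g(qX_{y/q^2})\,(1+y-qX_{y/q^2})\big\rangle .
\end{equation}
\end{prop}

\begin{proof}
Let $K=1-BA$, which is the commutator $DE-ED$ multiplied by $1-q$. By \eqref{AB},
\[
AK=(1-AB)A=qKA\qquad\hbox{and}\qquad KB=B(1-AB)=qBK.
\]
Hence $KX_y=(yq^{-1}A+qB)K=qX_{y/q^2}K$, and therefore $Kg(X_y)=g(qX_{y/q^2})K$. On the boundary vectors,
\eqref{AB} gives
\begin{align*}
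y\bra{W}K&=\bra{W}(y-qyA)=\bra{W}(y+q^2-qX_y),\\
K\ket{V}&=(1-qB)\ket{V}=(1+y-qX_{y/q^2})\ket{V}.
\end{align*}
So the two sides of \eqref{key} are $y\langle Kg(X_y)\rangle$ and $y\langle g(qX_{y/q^2})K\rangle$, and they are equal.
\end{proof}

\begin{definition}\label{defL}
Let $L_y:R[x]\to R$ be the $R$-linear form such that
\[
L_y(1)=1\qquad\hbox{and}\qquad L_y\big((1+y-x)\,g(x)\big)=y(1-q)\,\langle g(X_y)\rangle
\quad\hbox{for all } g\in R[x].
\]
\end{definition}

This is well defined, by Euclidean division by $1+y-x$. Taking $g=(1+y-x)^{n-1}$, we get
\begin{equation}\label{moment}
L_y\big((1+y-x)^n\big)=y(1-q)^n\,\big\langle(yD+E)^{n-1}\big\rangle\qquad(n\geq1).
\end{equation}
The form $L_{y/q^2}$ is defined in the same way with $y/q^2$ in place of $y$. Thus
$L_y(f(x,y))=p(y)$ implies $L_{y/q^2}(f(x,y/q^2))=p(y/q^2)$.

\begin{prop}\label{funct}
For every $f\in R[x]$,
\begin{equation}\label{fe}
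L_y\big(f(x)\big)=(1-y)f(1+y)+y\,L_{y/q^2}\big(f(qx)\big).
\end{equation}
\end{prop}

\begin{proof}
Both sides are $R$-linear in $f$. After dividing $f$ by $(1+y-x)(y+q^2-qx)$, whose leading coefficient is a unit
of $R$, we are left with three cases.
\begin{itemize}
\item If $f=1$, the equation reads $1=(1-y)+y$.
\item If $f=x$, we have $L_y(x)=1+y-y(1-q)=1+qy$, and the right-hand side is
$1-y^2+qy(1+y/q)=1+qy$.
\item If $f=(1+y-x)(y+q^2-qx)g(x)$, then $f(1+y)=0$ and
\[
f(qx)=q^2\,(1+y/q^2-x)\,g(qx)\,(1+y-qx).
\]
By Definition~\ref{defL}, the equation is then \eqref{key} multiplied by $y(1-q)$.\qedhere
\end{itemize}
\end{proof}

\section{Evaluation on Chebyshev polynomials}\label{sec3}

The Chebyshev polynomials of the second kind $U_k(x,y)$ are defined by $U_{-1}=0$, $U_0=1$ and
$U_{k+1}=xU_k-yU_{k-1}$. Since $U_k$ is monic of degree $k$ in $x$, the $U_k$ with $k\geq0$ form a basis of $R[x]$.
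An induction on $k$ gives
\begin{equation}\label{cheb}
(z-y/z)\,U_k(z+y/z,\,y)=z^{k+1}-(y/z)^{k+1}\qquad\hbox{and}\qquad U_k(qx,y)=q^kU_k(x,y/q^2).
\end{equation}

\begin{prop}\label{values}
For every $k\geq0$,
\[
L_y\big(U_k(x,y)\big)=\sum_{i=0}^k y^iq^{i(k+1-i)}.
\]
\end{prop}

\begin{proof}
Let $P(y)=\sum_i p_iy^i$ be the left-hand side. The case $z=1$ of \eqref{cheb} is
$(1-y)U_k(1+y,y)=1-y^{k+1}$. So \eqref{fe} with $f=U_k(x,y)$ reads
\[
P(y)=1-y^{k+1}+q^ky\,P(y/q^2),
\]
that is, $p_0=1$ and $p_i=q^{k+2-2i}p_{i-1}-\delta_{i,k+1}$ for $i\geq1$. It follows that $p_i=q^{i(k+1-i)}$ for
$i\leq k$. Then $p_{k+1}=q^{-k}q^k-1=0$, and all later coefficients vanish too.
\end{proof}

It remains to expand the polynomial in \eqref{moment} in this basis.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $(1+y-x)^n=\sum_{k=0}^nc_kU_k(x,y)$ with $c_k\in R$. At $x=z+y/z$, the left-hand side becomes
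$F=(1-z)^n(1-y/z)^n$, so that by \eqref{cheb}
\[
(z-y/z)\,F=\sum_{k=0}^nc_k\big(z^{k+1}-(y/z)^{k+1}\big).
\]
The binomial theorem gives $[z^m]F=(-1)^m\sum_jy^j\binom nj\binom n{j+m}$. Taking the coefficient of $z^{k+1}$
above, we find
\[
c_k=[z^k]F-y\,[z^{k+2}]F
=(-1)^k\sum_{j=0}^{n-k}y^j\Big(\tbinom nj\tbinom n{j+k}-\tbinom n{j-1}\tbinom n{j+k+1}\Big).
\]
Now apply $L_y$ to the expansion. By \eqref{moment} and Proposition~\ref{values},
\[
y(1-q)^n\,\big\langle(yD+E)^{n-1}\big\rangle=\sum_{k=0}^nc_k\sum_{i=0}^ky^iq^{i(k+1-i)},
\]
which is the theorem.
\end{proof}

\section{Application to permutation enumeration}\label{sec4}

Let $\mu_0(y)=1$, and $\mu_n(y)=y\langle(yD+E)^{n-1}\rangle$ for $n\geq1$. It is known that for $n\geq 1$ the polynomial
$\mu_n(y)$ counts the permutations of size $n$, with $y$ marking weak excedances and $q$ marking crossings
\cite{Co,CW,SW}. One may instead let $y$ mark the number of ascents plus one, and $q$ the occurrences of
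13-2 \cite{CN}. It is also the $n$th moment of the $q$-Laguerre polynomials of \cite{KSZ}. Theorem~\ref{main}
evaluates all of these. Its case $y=1$, first proved by Rubey and Prellberg (see \cite{JV}), takes a shorter form.

\begin{corollary}
For every $n\geq1$,
\[
\bra{W}(D+E)^{n-1}\ket{V}=\frac1{(1-q)^n}\sum_{k=0}^n(-1)^k
\left(\binom{2n}{n-k}-\binom{2n}{n-k-2}\right)\sum_{i=0}^kq^{i(k+1-i)}.
\]
\end{corollary}

\begin{proof}
When $y=1$ we have $F=(-z)^{-n}(1-z)^{2n}$, so $[z^m]F=(-1)^m\binom{2n}{n-m}$.
\end{proof}

In terms of the $\mu_n$, the functional equation is a $q$-analog of the classical binomial recurrence for
the Eulerian polynomials.

\begin{corollary}
For every $n\geq1$,
\[
\mu_n(y)=y\sum_{k=0}^n\binom nk q^k\,(1-y/q)^{n-k}\,\mu_k(y/q^2).
\]
\end{corollary}

\begin{proof}
Take $f=(1+y-x)^n$ in \eqref{fe}. Expand $f(qx)$ using
$1+y-qx=q(1+y/q^2-x)+(1-q)(1-y/q)$, and apply \eqref{moment}.
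\end{proof}

Lastly, iterating the equation gives the formula of Williams.

\begin{corollary}[\cite{LW}]
For all $m,n\geq1$,
\[
[y^m]\,\mu_n(y)=\sum_{i=0}^{m-1}(-1)^i\,[m-i]_q^n\,q^{mi-m^2}\left(\binom ni q^{m-i}+\binom n{i-1}\right).
\]
\end{corollary}

\begin{proof}
Applying \eqref{fe} successively with the parameters $y,y/q^2,\dots,y/q^{2m}$, we get
\[
L_y(f)\equiv\sum_{j=0}^m y^jq^{-j^2}\,(q^j-yq^{-j})\,f(q^j+yq^{-j})\pmod{y^{m+1}}.
\]
For $f=(1+y-x)^n$ we have $f(q^j+yq^{-j})=(1-q)^n[j]_q^n(1-yq^{-j})^n$. It suffices to divide by $(1-q)^n$, take the
coefficient of $y^m$, and put $i=m-j$.
\end{proof}

\noindent
{\it Remark:} Conversely, \eqref{fe} can be recovered from Williams's formula by shifting the index $j$. What
shortens the proof is that this equation can be established first, before any formula is known.

\end{document}
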